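\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
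\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dbar}{\overline{\partial}}

\title{Stable homology of affine Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:Y\to\PP^1$ be a primitive cover of degree $n$, where $Y$ is a smooth complex curve of genus $g$. We prove that, in a range of degrees growing linearly with $g$, the affine Jacobian $\Pic^{g-1}(Y)\setminus\Theta$ has the integral homology of a principal $\Omega^2\GL_n(\CC)$-bundle over the Jacobian. The same holds for every smooth spectral curve, and there is an analogue for each Brill--Noether splitting locus. This solves, for all $n$ and in the stable range, the problem of computing the cohomology of affine Jacobians, whose hyperelliptic case is due to Nakayashiki and Smirnov. Along the way, we show that the direct image map from the Jacobian to the stack of vector bundles is smooth outside a locus of codimension linear in $g$.
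\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth projective curve $Y$ of genus $g$ over $\CC$, and a morphism $\pi:Y\to\PP^1$ of degree $n\geq2$. The \emph{affine Jacobian} of $Y$ is the complement
\[
J^\circ=\Pic^{g-1}(Y)\setminus\Theta
\]
of the theta divisor. It is a smooth affine variety of dimension $g$ which, up to a twist, parametrises the line bundles $L$ with $\pi_*L$ trivial. Prescribing other values of $\pi_*L$ gives the remaining \emph{splitting loci} of the Picard variety. The subject of this paper is the homology of these varieties when $n$ is fixed and $g$ is large.

Affine Jacobians are the complex level sets of many integrable systems. By work of Mumford \cite{M} for $n=2$ and Beauville \cite{B} in general, the polynomial matrices with a given smooth spectral curve form a principal $\PGL_n$-bundle over $J^\circ$. Nakayashiki and Smirnov related the cohomology of $J^\circ$ to the algebra of observables of the system. For hyperelliptic curves they conjectured \cite{NS1}, and Nakayashiki proved \cite{N}, that
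\begin{equation}\label{eq:hyperelliptic}
H^*(J^\circ,\CC)\cong\Lambda^*H^1(Y,\CC)/(\theta),
\end{equation}
where $\theta$ is the class of $\Theta$. The hyperelliptic splitting loci were later studied by Shende and Tsimerman \cite{ST}, who used their cohomology to prove equidistribution results over finite fields.

For $n\geq3$ the problem was taken up in \cite{NS2,SZ}, where Euler characteristics are computed for certain spectral curves. To our knowledge it has remained open, even in a fixed degree with $g$ large, beyond the first few degrees. The difficulty comes from the singularities of $\Theta$, which have codimension at most four in the Jacobian however large $g$ is. The Lefschetz theorems for Brill--Noether loci \cite{D} control the homology of $\Theta$ in low degrees, whereas the cohomology of $J^\circ$ in low degrees depends on the homology of $\Theta$ in high degrees. The intersection cohomology of $\Theta$ is known \cite{BB}. For a general cover, so are the dimension, smoothness and irreducibility properties of the splitting loci \cite{L,LLV}.

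We determine the integral homology of $J^\circ$, for every $n$, in a range of degrees that is linear in $g$. The answer takes the form of Segal's theorem on rational functions \cite{Se}: holomorphic trivialisations of $\pi_*L$ may be replaced by continuous ones. The cover is not assumed to be general. Our range does not reach the middle dimension, and we do not compute the groups in the remaining degrees.

\subsection*{Outline of the paper and main results}
Let $\gamma(\pi)$ be the least genus of a curve $Y'$ occurring in a factorisation $Y\to Y'\to\PP^1$ of $\pi$ with $\deg(Y'/\PP^1)>1$. We allow $Y'=Y$, so $\gamma(\pi)\leq g$. Equality holds if $\pi$ is primitive, that is, has no proper intermediate cover, and in particular if $n$ is prime.

Let $A=\Pic^e(Y)$, let $\Ll$ be a Poincar\'e bundle on $Y\times A$, and let $E$ be a vector bundle on $\PP^1$ of rank $n$ and degree $e+1-g-n$. Write $\sigma(E)$ for the difference between the largest and the smallest degree of a line bundle summand of $E$. We compare the spaces
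\begin{align*}
I_E(A)&=\{(a,\varphi):a\in A,\ \varphi:E\to\pi_*\Ll_a\text{ a holomorphic isomorphism}\},\\
T_E(A)&=\{(a,\varphi):a\in A,\ \varphi:E\to\pi_*\Ll_a\text{ a continuous isomorphism}\}.
\end{align*}
The first is a principal $\Aut(E)$-bundle over a splitting locus. The second is a principal bundle over the whole torus $A$, and does not depend on the holomorphic structure of $E$. Section \ref{sec:prel} contains the basic properties of these spaces and the results from topology that we use.

In Section \ref{sec:versal} we study the map $L\mapsto\pi_*L$ from $A$ to the stack of vector bundles.

\begin{proposition*}[Proposition \ref{prop:codim}]
The locus where this map is not smooth has codimension at least $(5n^6)^{-n^2}\gamma(\pi)-n$.
\end{proposition*}

Section \ref{sec:main} is devoted to the main result.

\begin{theorem*}[Theorem \ref{thm:main}]
There is a constant $C$, depending only on $n$, with the following property. If $r\geq0$ and $\gamma(\pi)\geq C(r+1+\sigma(E))$, then
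\[
H_i(I_E(A),\ZZ)\longrightarrow H_i(T_E(A),\ZZ)
\]
is bijective for $i<r$ and surjective for $i=r$.
\end{theorem*}

For trivial $E$, the difference between the two sides is computed by a complex of sheaves on the compact space $A$, and each splitting locus is disposed of for one of two reasons. Near a very unstable bundle, a contracting $\CC^\times$-action identifies the complement of $\Theta$ with a space of rational curves of high degree on the flag manifold. The stalks then vanish in low degrees, by a theorem of Boyer, Hurtubise, Mann and Milgram \cite{BHMM}. The other loci are quotients of affine varieties of large dimension by groups of small dimension, so they have no compactly supported cohomology in low degrees. Hecke modifications lead from the trivial bundle to an arbitrary $E$.

In Section \ref{sec:jacobians} we make the answer explicit with rational coefficients, and apply it to polynomial matrices (Corollary \ref{cor:matrices}).

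\begin{corollary*}[Corollary \ref{cor:jacobian}]
If $\gamma(\pi)\geq C(r+1)$, then in degrees less than $r$ there is an isomorphism of graded algebras
\[
H^*(J^\circ,\QQ)\cong\Lambda^*H^1(Y,\QQ)/(\theta)\otimes\Lambda(\xi_3,\xi_5,\dots,\xi_{2n-3}),\qquad\deg\xi_i=i.
\]
\end{corollary*}

For $n=2$ there are no classes $\xi_i$, in agreement with \eqref{eq:hyperelliptic}. Each further sheet of the cover contributes one new generator.

\section{Families of bundles on the projective line}\label{sec:prel}

The rank $n\geq2$ is fixed throughout, and varieties carry the classical topology. We call a pair of spaces $(X,X')$ \emph{$r$-acyclic} if $H_i(X,X';\ZZ)=0$ for $i\leq r$. Equivalently, $H^i(X,X';R)=0$ for $i\leq r$ and every abelian group $R$. An $r$-connected pair is $r$-acyclic, and its preimage in a fibre bundle over $X$ is again $r$-connected.

\subsection{Splitting types and versality}\label{sec:types}
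A splitting type is a sequence of integers $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$. We put $\Oo(\lambda)=\bigoplus_i\Oo(\lambda_i)$ and
\[
w(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j),\qquad
c(\lambda)=h^1(\End\,\Oo(\lambda))=\sum_{\lambda_i>\lambda_j}(\lambda_i-\lambda_j-1).
\]
The group $\Aut(\Oo(\lambda))$ is the semidirect product of a connected reductive group $K_\lambda$ and a unipotent group of dimension $u(\lambda)=\sum_{\lambda_i>\lambda_j}(\lambda_i-\lambda_j+1)$. Thus
\begin{equation}\label{eq:cu}
c(\lambda)+u(\lambda)=2w(\lambda).
\end{equation}
It acts on the fibre at $\infty\in\PP^1$ through a group containing the upper triangular matrices. Hence every orbit on a Grassmannian of this fibre contains a coordinate subspace.

A \emph{family} $(S,\Ee)$ of degree $d$ consists of a smooth variety (or complex manifold) $S$ and a rank $n$ bundle $\Ee$ on $\PP^1\times S$ whose restrictions $\Ee_s$ have degree $d$. The locus $S_\lambda$ where $\Ee_s\cong\Oo(\lambda)$ is locally closed, and the family is locally trivial along it. The family is \emph{versal} at $s$ if the Kodaira--Spencer map from the tangent space at $s$ to $H^1(\End\,\Ee_s)$ is onto. It is versal if this holds at every point, that is, if the classifying map to the stack $\Bun$ of vector bundles is smooth.

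The semiuniversal deformation of $\Oo(\lambda)$ has a smooth base of dimension $c(\lambda)$, in which only the origin has type $\lambda$. Therefore $S_\lambda$ is locally the zero set of $c(\lambda)$ holomorphic functions. At a versal point it is smooth of codimension $c(\lambda)$, and its tangent space is the kernel of the Kodaira--Spencer map.

\subsection{Holomorphic and continuous frames}
Let $(S,\Ee)$ be a family and let $E=\Oo(\lambda)$ have the same degree. Let $T_E(S)$ be the space of pairs $(s,\varphi)$, where $\varphi:E\to\Ee_s$ is a continuous isomorphism of complex vector bundles, with the compact-open topology. It is a fibre bundle over $S$. Let $I_E(S)$ be the subspace where $\varphi$ is holomorphic. This is the space of complex points of $S\times_{\Bun}\{E\}$, and is a principal $\Aut(E)$-bundle over $S_\lambda$.

To perform Hecke modifications we need an intermediate space. Fix an open disc $\Delta\subset\PP^1$ centred at $\infty$, and let $T^\Delta_E(S)\subset T_E(S)$ be the subspace where $\varphi$ is holomorphic over $\Delta$.

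\begin{lemma}\label{lm:disc}
The map $T^\Delta_E(S)\to S$ is a fibre bundle, and the inclusion $T^\Delta_E(S)\subset T_E(S)$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Near $s_0\in S$, the family is holomorphically trivial over a neighbourhood of $\overline\Delta$, and topologically trivial over $\PP^1$. Patching with a partition of unity gives continuous isomorphisms $\Ee_{s_0}\to\Ee_s$, for $s$ close to $s_0$, which are holomorphic over $\Delta$ and depend continuously on $s$. These trivialise both spaces locally over $S$.

Restriction to $\overline\Delta$ is a Serre fibration from a fibre of $T_E(S)$ to $\Map(\overline\Delta,\GL_n)$. The fibre of $T^\Delta_E(S)$ is the preimage of the subspace of maps holomorphic on $\Delta$. By shrinking the disc, both $\Map(\overline\Delta,\GL_n)$ and this subspace deformation retract onto the constants.
\end{proof}

The same proof gives local triviality when $E$ also varies in a family.

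\subsection{Direct images of line bundles}
With $A$ and $\Ll$ as in the introduction, $\Ee=(\pi\times1)_*\Ll$ is a family over $A$ of degree $e+1-g-n$. Its Kodaira--Spencer map at $L$ is the map $H^1(\pi_*\Oo_Y)\to H^1(\End\,\pi_*L)$ induced by the module structure.

\begin{lemma}\label{lm:affine}
The variety $I_E(A)$ is affine for every $E$.
\end{lemma}
\begin{proof}
Let $X_E$ be the closed subscheme of the vector space $\Hom(\pi_*\Oo_Y,\End\,E)$ consisting of homomorphisms of unital algebras. A point of $X_E$ with values in a scheme $B$ is a coherent sheaf $M$ on $Y\times B$, together with an identification of its direct image with $E\boxtimes\Oo_B$. Such a sheaf is flat over $B$, with torsion-free fibres of rank one. As $Y$ is smooth, it is a line bundle, of relative degree $e$. This defines a morphism $X_E\to A$. The scheme $A\times_\Bun\{E\}$ parametrises isomorphisms between the universal $M$ and the pullback of $\Ll$, so it is a $\CC^\times$-torsor over the affine scheme $X_E$.
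\end{proof}

\subsection{Two results from topology}
Let $\Fl$ be the manifold of complete flags in $\CC^n$. A map $\PP^1\to\Fl$ is a flag $F_1\subset\dots\subset F_n$ in the trivial bundle, and its degree is $k=(k_1,\dots,k_{n-1})$, where $k_i=-\deg F_i$. Write $\Hol_k\subset\Map_k$ for the spaces of holomorphic and of continuous maps of degree $k$. The following is the case of complete flags of \cite[Theorem A]{BHMM}. For $n=2$ it is due to Segal \cite{Se}.

\begin{theorem}\label{thm:BHMM}
There is an integer $b\geq1$, depending only on $n$, such that the inclusion of the based holomorphic maps $\PP^1\to\Fl$ of degree $k$ into the based continuous maps of degree $k$ induces isomorphisms on $H_i(-,\ZZ)$ for $i\leq r$, provided that $\min_ik_i\geq b(r+1)$.
\end{theorem}

Evaluation at $\infty$ makes $(\Map_k,\Hol_k)$ a bundle of pairs over the homogeneous space $\Fl$. So, under the same hypothesis, this pair is $r$-acyclic.

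We also need the Lefschetz theorem for singular quasi-projective varieties, see \cite{HL} and \cite[Part II, \S1.2]{GM}.

\begin{theorem}\label{thm:lefschetz}
Let $M$ be a smooth locally closed subvariety of projective space, of pure dimension $m$. Let $X\subset M$ be a locally closed subvariety which, near each of its points, is the zero set of $c$ holomorphic functions on $M$. Then the pair $(X,X\cap H)$ is $(m-c-1)$-connected for a general hyperplane $H$.
\end{theorem}

\section{Direct images and versality}\label{sec:versal}

\subsection{The size of the critical locus}
For a general cover, the splitting loci are smooth of the expected dimension, by a theorem of H. Larson \cite{L}. Special covers, such as spectral curves, may have points where the family $(A,\Ee)$ is not versal. We show that these are rare. As in the Grauert--M\"ulich theorem, the proof turns a gap in a splitting type into an integrability statement.

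\begin{proposition}\label{prop:codim}
Let $Z\subset A$ be an irreducible component of the locus where $(A,\Ee)$ is not versal, and let $\kappa$ be its codimension. Then
\[
\gamma(\pi)\leq(5n^6)^{n^2}(\kappa+n).
\]
\end{proposition}
\begin{proof}
Let $L$ be a general point of $Z$, and put $E=\pi_*L$, $\fg=\End\,E$ and $\ft=\pi_*\Oo_Y$. A rational function on $Y$ which locally preserves $L$ is regular there, so $\ft$ is a subbundle of $\fg$. Write
\[
\Nn=\fg/\ft\cong\bigoplus_{i=1}^{n^2-n}\Oo(a_i).
\]
Near $L$, the variety $Z$ is smooth and the splitting types of $E$ and $\Nn$ are constant on it. The cokernel of the Kodaira--Spencer map is $H^1(\Nn)$, so some $a_i$ is negative.

We first bound $\sigma(E)$. Choose $j$ such that $x=\chi(E(-j))$ lies in $[0,n-1]$, and an effective divisor $D$ of degree $x$ on $Y$. The line bundle $L'=L(-D)\otimes\pi^*\Oo(-j)$ has degree $g-1$, and $h^0(L')=h^1(L')\geq h^1(E(-j))$. The same holds at the points of $Z$ near $L$. By Martens' theorem \cite[Ch.~IV, \S5]{ACGH}, the locus where $h^0\geq p$ has codimension at least $2p-1$ in $\Pic^{g-1}(Y)$. Hence $2h^1(E(-j))\leq\kappa+1$, and
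\[
\sigma(E)\leq h^0(E(-j))+h^1(E(-j))=2h^1(E(-j))+x\leq\kappa+n.
\]

Put $m=n^2$. As there are fewer than $m$ numbers $a_i$, we can choose
\[
\tau=(5m^3)^l(\kappa+n),\qquad0\leq l\leq m-1,
\]
such that no $a_i$ lies in the interval $(\tau,5m^3\tau]$. Let $\Nn^+\subset\Nn$ be the sum of the summands of degree greater than $\tau$. Let $\Qq=\Nn/\Nn^+$, which is not zero, and let $\fs$ be the kernel of $\fg\to\Qq$. The line bundle summands of $\fg$, $\fs$ and $\Qq$ have degree at most $\tau$. Since $\deg\fs=-\deg\Qq\geq-m\tau$, those of $\fs$ have degree at least $-2m\tau$. Consequently,
\begin{equation}\label{eq:slopes}
\text{the summands of $\sHom(\fs,\Qq)$ and $\sHom(\fs,\fg)$ have degree at most $3m\tau$.}
\end{equation}
In particular $\dim\Hom(\fs,\Qq)\leq4m^3\tau$.

We claim that $[\fs,\ft]\subset\fs$. Since $\ft$ is commutative, the bracket defines a map of sheaves
\[
\beta:\Nn\longrightarrow\sHom(\ft,\Qq),\qquad\xi\longmapsto[\xi,\cdot\,]\bmod\fs.
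\]
Let $\delta:H^0(\Nn)\to H^1(\ft)$ be the connecting map, and suppose that $\delta(\xi)$ is tangent to $Z$. We show that $\beta(\xi)$ extends to a homomorphism $\fs\to\Qq$. Choose a holomorphic arc $L_\epsilon$ in $Z$ through $L$ with this tangent vector, and identify the bundles $\pi_*L_\epsilon$ with $E$. We obtain embeddings $\iota_\epsilon:\ft\to\fg$. Over the members of an open cover of $\PP^1$ the bundles $L_\epsilon$ and $L$ are isomorphic, so $\iota_\epsilon=f_\alpha\iota_0f_\alpha^{-1}$ for local automorphisms $f_\alpha(\epsilon)$ of $E$ with $f_\alpha(0)=1$. The elements $f_\alpha^{-1}f_{\alpha'}$ form a cocycle for $L_\epsilon\otimes L^{-1}$. Thus the derivatives $\dot f_\alpha(0)$ define $\xi_0\in H^0(\Nn)$ with $\delta(\xi_0)=\delta(\xi)$ and $\dot\iota_0=[\xi_0,\cdot\,]$. The splitting type of $\Nn$ is constant along the arc, and $\Nn^+$ is a step of its Harder--Narasimhan filtration. Therefore $\fs$ extends to a holomorphic family of subbundles $\fs_\epsilon\subset\fg$ containing $\iota_\epsilon(\ft)$. The derivative of this family is a homomorphism $\fs\to\Qq$ extending $\beta(\xi_0)$. Finally, $\xi-\xi_0$ lifts to a global section $\eta$ of $\fg$, and $[\eta,\cdot\,]$ extends $\beta(\xi-\xi_0)$.

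The sections $\xi$ just considered form a subspace of codimension at most $\kappa$ in $H^0(\Nn)$. So $\beta$ has rank at most $4m^3\tau+\kappa\leq5m^3\tau$ on global sections. If $\beta$ were not zero on a summand $\Oo(a_i)$ of $\Nn^+$, it would be injective on it, and this rank would be at least $a_i+1>5m^3\tau$. Hence $\beta(\Nn^+)=0$, which is the claim.

By the claim, the map $\fg\to\sHom(\fs,\Qq)$ given by the bracket factors through $\Nn$. It vanishes on $\Nn^+$ by \eqref{eq:slopes}. Hence $[\fs,\fs]\subset\fs$.

If $p\in\PP^1$ is not a branch point, then $E_p=\bigoplus_{\pi(y)=p}L_y$ and $\ft_p$ is the algebra of diagonal matrices. The Lie algebra $\fs_p$ contains $\ft_p$. It is therefore the sum of the spaces $\Hom(L_y,L_{y'})$ over the pairs $y\preceq y'$, for a reflexive and transitive relation $\preceq$ on $\pi^{-1}(p)$. This relation is invariant under the monodromy group, which acts transitively. So the sets $\{y':y\preceq y'\}$ all have the same cardinality, and this forces $\preceq$ to be symmetric. As $\fs\neq\fg$, there is more than one equivalence class. The classes define an intermediate cover $\pi':Y'\to\PP^1$, of degree $n'>1$ and genus $g'$.

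The centraliser of $\fs$ in $\fg$ consists of the functions on $Y$ that are constant on the classes. In other words, $\pi'_*\Oo_{Y'}$ is the kernel of the map $\fg\to\sHom(\fs,\fg)$ given by the bracket. By \eqref{eq:slopes}, the image of this map has degree at most $3m^2\tau$. We conclude that
\[
\gamma(\pi)\leq g'+n'-1=-\deg\pi'_*\Oo_{Y'}\leq3m^2\tau\leq(5m^3)^m(\kappa+n).\qedhere
\]
\end{proof}

\subsection{Admissible families}
The next definition records everything that Section \ref{sec:main} requires of a family.

\begin{definition}
A family $(S,\Ee)$ is $N$-admissible if $S$ is projective, the family is versal, and
\[
H^j_c(S_\lambda,\Hh)=0\qquad\text{for }j<N-2w(\lambda),
\]
for every $\lambda$ and every local system of abelian groups $\Hh$ on $S_\lambda$.
\end{definition}

\begin{lemma}\label{lm:section}
Let $N\geq1$ be an integer with $\gamma(\pi)>(5n^6)^{n^2}(N+n)$. Let $S\subset A$ be a general linear section of dimension $N$, for some projective embedding of $A$. Then:
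\begin{enumerate}
\item the pair $(A,S)$ is $N$-connected, and $(A_\lambda,S_\lambda)$ is $(N-c(\lambda))$-connected;
\item the family $(S,\Ee)$ is $N$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $N<g$. Part (1) follows from Section \ref{sec:types} and repeated use of Theorem \ref{thm:lefschetz}.

By Proposition \ref{prop:codim}, the points where $(A,\Ee)$ is not versal form a closed set of codimension greater than $N$, so $S$ avoids them. By Bertini's theorem, $S$ is smooth and transverse to all the splitting loci. Hence $(S,\Ee)$ is versal.

Let $E=\Oo(\lambda)$. The smooth variety $I_E(S)$ is closed in $I_E(A)$, so it is affine by Lemma \ref{lm:affine}. The reductive group $K_\lambda$ acts freely on it. The quotient is a smooth affine variety of dimension $N-c(\lambda)+u(\lambda)$, which fibres over $S_\lambda$ with fibre $\CC^{u(\lambda)}$. By the Andreotti--Frankel theorem, $S_\lambda$ has the homotopy type of a CW complex of real dimension at most $N-c(\lambda)+u(\lambda)$. Poincar\'e duality gives
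\[
H^j_c(S_\lambda,\Hh)\cong H_{2N-2c(\lambda)-j}(S_\lambda,\Hh),
\]
which therefore vanishes for $j<N-c(\lambda)-u(\lambda)$. Now use \eqref{eq:cu}.
\end{proof}

Given a family $(S,\Ee)$ and $1\leq k\leq n$, let $S'\to S$ be the Grassmann bundle of $k$-dimensional quotients of $\Ee|_{\{\infty\}\times S}$. Let $\Ee'$ be the kernel of the map from the pullback of $\Ee$ to the universal quotient, supported on $\{\infty\}\times S'$. We call $(S',\Ee')$ the $k$-th \emph{Hecke transform} of $(S,\Ee)$.

\begin{lemma}\label{lm:hecke}
A Hecke transform of an $N$-admissible family is $(N-n^2)$-admissible.
\end{lemma}
\begin{proof}
The variety $S'$ is the fibre product of $S$ with the stack of Hecke modifications at $\infty$. Both projections from this stack to $\Bun$ are Grassmann bundles, so $(S',\Ee')$ is versal.

Let $S'_{\lambda,\lambda'}$ be the part of $S'_{\lambda'}$ lying over $S_\lambda$. If it is not empty, then $\lambda'$ is obtained by subtracting $1$ from $k$ entries of $\lambda$, so $w(\lambda)\leq w(\lambda')+k(n-k)$. The projection $\rho:S'_{\lambda,\lambda'}\to S_\lambda$ is a fibre bundle, since $\Ee$ is locally trivial along $S_\lambda$. For a local system $\Hh$, the sheaves $R^q\rho_!\Hh$ are thus local systems. By the Leray spectral sequence, $H^j_c(S'_{\lambda,\lambda'},\Hh)$ vanishes for $j<N-2w(\lambda)$, hence for $j<N-n^2-2w(\lambda')$. The same vanishing follows for $S'_{\lambda'}$, which is partitioned into finitely many such pieces.
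\end{proof}

\section{Holomorphic frames approximate continuous frames}\label{sec:main}

\subsection{The neighbourhood of an unstable bundle}
In this subsection and the next, $E=\Oo^n$ and we omit it from the notation.

Let $\lambda$ be a splitting type of degree zero, and let $\nu_1\leq\dots\leq\nu_n$ be its entries in increasing order. Put
\[
k_i=-(\nu_1+\dots+\nu_i),\qquad\ell(\lambda)=\min_{0<i<n}k_i.
\]
The sequence $k_0,\dots,k_n$ is concave and vanishes at both ends, so $\ell(\lambda)$ equals $k_1$ or $k_{n-1}$. In the first case $k_i\leq i\,\ell(\lambda)$, and in the second $k_i\leq(n-i)\ell(\lambda)$. Hence
\begin{equation}\label{eq:w_ell}
w(\lambda)=2\sum_ik_i\leq n(n-1)\,\ell(\lambda).
\end{equation}

We use the Dolbeault model of the semiuniversal deformation of $\Oo(\lambda)$, as in \cite{AB}. Let $V_\lambda$ be the space of strictly upper triangular matrices $v$ whose entry $v_{ij}$ is a harmonic $(0,1)$-form with values in $\Oo(\nu_i-\nu_j)$. The operators $\dbar+v$ on $\bigoplus_i\Oo(\nu_i)$ define a family over $V_\lambda$, whose Kodaira--Spencer map at the origin is an isomorphism. The link between such slices and rational curves on $\Fl$ is familiar from the theory of zastava spaces (compare \cite{BF}). We need it in the following form.

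\begin{lemma}\label{lm:local}
\begin{enumerate}
\item For every ball $V'\subset V_\lambda$ centred at the origin, the inclusions $I(V')\subset I(V_\lambda)$ and $T(V')\subset T(V_\lambda)$ are weak homotopy equivalences.
\item If $\ell(\lambda)\geq b(r+1)$, then the pair $(T(V_\lambda),I(V_\lambda))$ is $r$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_t=\mathrm{diag}(t^{-1},\dots,t^{-n})$. The group $\CC^\times$ acts on $T(V_\lambda)$ and $I(V_\lambda)$ by
\[
t\cdot(v,\varphi)=(D_tvD_t^{-1},D_t\varphi).
\]
This multiplies $v_{ij}$ by $t^{j-i}$. The elements $t\in(0,1]$ preserve the parts lying over $V'$, and move any compact set into them when $t$ is small. This proves (1).

Let $\mathcal F^{top}$ be the space of continuous flags $F_\bullet$ in $\Oo^n$ equipped with continuous isomorphisms $F_i/F_{i-1}\cong\Oo(\nu_i)$. Let $\mathcal F^{hol}$ be the subspace where all these data are holomorphic. The standard flag of $\bigoplus_i\Oo(\nu_i)$ is holomorphic for every $\dbar+v$. Pulling it back by $\varphi$ gives a map of pairs
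\begin{equation}\label{eq:flags}
(T(V_\lambda),I(V_\lambda))\longrightarrow(\mathcal F^{top},\mathcal F^{hol}).
\end{equation}
We check that it is a homotopy equivalence on each member.

By orthogonal splitting, a point of $\mathcal F^{top}$ determines an isomorphism $\varphi_0:\Oo^n\to\bigoplus_i\Oo(\nu_i)$. The isomorphisms giving the same point are the $\psi\varphi_0$ with $\psi$ upper triangular and unipotent. So $T(V_\lambda)$ is the product of $\mathcal F^{top}$ and a topological vector space. For a point of $\mathcal F^{hol}$, the map $\varphi_0$ is smooth and carries $\dbar$ to $\dbar+\alpha$, with $\alpha$ strictly upper triangular. Then $(v,\psi\varphi_0)$ lies in $I(V_\lambda)$ if and only if $\dbar\psi+v\psi=\psi\alpha$, that is,
\[
\dbar\psi_{ij}+v_{ij}=\alpha_{ij}+\sum_{i<l<j}(\psi_{il}\alpha_{lj}-v_{il}\psi_{lj})\qquad(i<j).
\]
We solve these equations by induction on $j-i$, using the Hodge decomposition. At each step $v_{ij}$ is determined, and $\psi_{ij}$ is determined by its orthogonal projection to $H^0(\Oo(\nu_i-\nu_j))$, which is arbitrary. The solution depends continuously on the data. Thus $I(V_\lambda)$ is homeomorphic to $\mathcal F^{hol}\times\bigoplus_{i<j}H^0(\Oo(\nu_i-\nu_j))$, and our assertion about \eqref{eq:flags} follows.

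Now $\mathcal F^{hol}$ is a principal $(\CC^\times)^n$-bundle over $\Hol_k$, and $\mathcal F^{top}$ is a principal $\Map(\PP^1,\CC^\times)^n$-bundle over $\Map_k$. The inclusion of the constants in $\Map(\PP^1,\CC^\times)$ is a homotopy equivalence. So $\mathcal F^{hol}$ is weakly equivalent to the restriction of $\mathcal F^{top}$ to $\Hol_k$. Since the structure group is connected, (2) follows from Theorem \ref{thm:BHMM} and the Serre spectral sequence.
\end{proof}

\subsection{The trivial bundle}
Put $a=2n(n-1)b+1$, and note that $a\geq n^2$.

\begin{proposition}\label{prop:trivial}
Let $(S,\Ee)$ be an $N$-admissible family of degree zero. If $r\geq0$ and $N\geq a(r+1)$, then the pair $(T(S),I(S))$ is $r$-acyclic.
\end{proposition}
\begin{proof}
Fix an abelian group $R$. Let $\Hh^i$ be the sheaf on $S$ associated with the presheaf $U\mapsto H^i(T(U),I(U);R)$. All the spaces involved are metrisable and locally contractible, so there is a Leray spectral sequence
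\[
H^j(S,\Hh^i)\Longrightarrow H^{i+j}(T(S),I(S);R).
\]
As $S$ is compact and has finitely many splitting loci, it suffices to prove that
\begin{equation}\label{eq:goal}
H^j_c(S_\lambda,\Hh^i|_{S_\lambda})=0\qquad\text{for all $\lambda$ and all }i,j\leq r.
\end{equation}

By versality, each point of $S_\lambda$ has a neighbourhood $B\times V'$, where $B$ is a ball and $V'\subset V_\lambda$ is a ball centred at the origin, on which the family is pulled back from $V'$. In it, $S_\lambda$ is $B\times\{0\}$. Lemma \ref{lm:local}(1), applied to smaller products of the same kind, shows that $\Hh^i|_{S_\lambda}$ is a local system with stalk $H^i(T(V_\lambda),I(V_\lambda);R)$.

If $\ell(\lambda)\geq b(r+1)$, this stalk is zero for $i\leq r$ by Lemma \ref{lm:local}(2). Otherwise \eqref{eq:w_ell} gives
\[
N-2w(\lambda)>N-2n(n-1)b(r+1)\geq r+1,
\]
and \eqref{eq:goal} holds by admissibility.
\end{proof}

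\subsection{Arbitrary splitting types}
The induction below follows Pieri's rule for exterior powers. For a splitting type $\mu$ with $\mu_n\geq0$, put
\[
h(\mu)=\sum_{i=1}^n(\mu_1+\dots+\mu_i).
\]

\begin{proposition}\label{prop:general}
Let $E=\Oo(\mu)$ with $\mu_n\geq0$, and let $(S,\Ee)$ be an $N$-admissible family of degree $\deg E$. If $r\geq0$ and $N\geq a(r+1+n^2h(\mu))$, then the pair $(T_E(S),I_E(S))$ is $r$-acyclic.
\end{proposition}
\begin{proof}
We argue by induction on $h(\mu)$, for all families and all $r$ at once. The case $h(\mu)=0$ is Proposition \ref{prop:trivial}. By Lemma \ref{lm:disc}, we may use $T^\Delta$ in place of $T$.

Let $k\geq1$ be the number of non-zero entries of $\mu$. Subtract $1$ from each of them to obtain $\mu'$, and put $E'=\Oo(\mu')$. Let $(S',\Ee')$ be the $k$-th Hecke transform of $(S,\Ee)$, and consider the pair
\[
\mathbf P=(T^\Delta_{E'}(S'),I_{E'}(S')).
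\]
We have $h(\mu')<h(\mu)$ and $a\geq n^2$. So Lemma \ref{lm:hecke} and the induction hypothesis show that
\begin{equation}\label{eq:total}
\mathbf P\text{ is $(r+n^2-1)$-acyclic.}
\end{equation}

Let $G$ be the Grassmannian of $k$-dimensional subspaces of $E'_\infty$. For $W\in G$, let $E'\subset E_W\subset E'(\infty)$ be the modification for which $W$ is the kernel of $E'_\infty\to(E_W)_\infty$. Let $(s',\varphi')\in T^\Delta_{E'}(S')$, with $s'$ lying over $s$, and let $W$ be the preimage under $\varphi'$ of the kernel of $(\Ee'_{s'})_\infty\to(\Ee_s)_\infty$. Being holomorphic near $\infty$, the map $\varphi'$ extends uniquely to an isomorphism $\varphi:E_W\to\Ee_s$. Conversely, $(W,s,\varphi)$ determines $(s',\varphi')$. Thus $\mathbf P$ maps to $G$, and its fibre over $W$ is $(T^\Delta_{E_W}(S),I_{E_W}(S))$.

The map $T^\Delta_{E'}(S')\to G$ is a fibre bundle, by the proof of Lemma \ref{lm:disc}. The map $I_{E'}(S')=G\times_\Bun S\to G$ is a submersion, since $(S,\Ee)$ is versal. Suppose that $O$ is a closed complex submanifold of codimension $c$ in an open set $U\subset G$. The Thom class of $O$ then pulls back to a Thom class on each member of $\mathbf P$, and we obtain a Gysin sequence
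\begin{equation}\label{eq:gysin}
\cdots\to H^{i-1}(\mathbf P|_{U\setminus O})\to H^{i-2c}(\mathbf P|_O)\to H^i(\mathbf P|_U)\to H^i(\mathbf P|_{U\setminus O})\to\cdots
\end{equation}
with arbitrary constant coefficients.

Let $G_\lambda\subset G$ be the locus where $E_W$ has type $\lambda$. Every $\Aut(E')$-orbit in $G$ contains a coordinate subspace, so the types that occur are obtained by adding $1$ to $k$ entries of $\mu'$. The resulting type determines how many entries of each value were raised. Hence each non-empty $G_\lambda$ is a single orbit. By equivariance, $\mathbf P|_{G_\lambda}$ is a bundle of pairs with fibre $(T^\Delta_{\Oo(\lambda)}(S),I_{\Oo(\lambda)}(S))$.

The type $\mu$ is obtained by raising the first $k$ entries, so its partial sums are at least those of every type that occurs. This has two consequences. First, $G_\mu$ is closed, by semicontinuity. It is then a projective homogeneous space of a connected linear group, and so is simply connected. Second, the other types $\lambda$ satisfy $h(\lambda)<h(\mu)$. By induction, the corresponding fibres are $(r+n^2)$-acyclic, hence so are the pairs $\mathbf P|_{G_\lambda}$. Adding one orbit at a time in \eqref{eq:gysin}, we find that $\mathbf P|_{G\setminus G_\mu}$ is $(r+n^2)$-acyclic.

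Now apply \eqref{eq:gysin} with $U=G$ and $O=G_\mu$. Here $2c\leq2k(n-k)\leq n^2-1$. In view of \eqref{eq:total}, the pair $\mathbf P|_{G_\mu}$ is $r$-acyclic. As $G_\mu$ is simply connected, the lowest non-zero relative cohomology group of the fibre survives in the Serre spectral sequence. So the fibre $(T^\Delta_E(S),I_E(S))$ is $r$-acyclic as well.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C=2an^4(5n^6)^{n^2}$. Let $A=\Pic^e(Y)$, and let $E$ be a bundle of rank $n$ and degree $e+1-g-n$ on $\PP^1$. If $r\geq0$ and
\[
\gamma(\pi)\geq C(r+1+\sigma(E)),
\]
then the pair $(T_E(A),I_E(A))$ is $r$-acyclic.
\end{theorem}
\begin{proof}
After twisting $E$ and $\Ll$ by a line bundle on $\PP^1$, we may assume that $E=\Oo(\mu)$ with $\mu_n=0$. Then $h(\mu)$ and $c(\mu)$ are at most $n^2\sigma(E)$. Put $N=a(r+1+n^4\sigma(E))$. Our hypothesis implies that of Lemma \ref{lm:section}. Let $S\subset A$ be the linear section provided by that lemma.

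By Proposition \ref{prop:general}, the pair $(T_E(S),I_E(S))$ is $r$-acyclic. Since $N-c(\mu)\geq r$, the pairs $(A,S)$ and $(A_\mu,S_\mu)$ are $r$-connected. Hence so are $(T_E(A),T_E(S))$ and $(I_E(A),I_E(S))$. The exact sequences of triples show first that $(T_E(A),I_E(S))$ is $r$-acyclic, and then that $(T_E(A),I_E(A))$ is.
\end{proof}

\begin{remark}
Bundles of the same rank and degree on $\PP^1$ are topologically isomorphic. So, in the range of Theorem \ref{thm:main}, the integral homology of $I_E(A)$ does not depend on the splitting type of $E$.
\end{remark}

\section{Affine Jacobians and polynomial matrices}\label{sec:jacobians}

We now take $E=\Oo^n$ and $A=\Pic^{g+n-1}(Y)$. The bundle $\pi_*L$ is trivial if and only if $L\otimes\pi^*\Oo(-1)$ has no sections. This identifies the splitting locus of $E$ with $J^\circ$.

Choose the coordinate on $\PP^1$ so that $\infty$ is not a branch point, and choose $\Ll$ trivial on $\{y_0\}\times A$ for some $y_0\in Y$. Then $\Ee|_{\{\infty\}\times A}$ is a sum of topologically trivial line bundles, and we fix a continuous trivialisation of it. Let $P\subset T_E(A)$ be the subspace where $\varphi$ agrees with this trivialisation at $\infty$. It is a principal $\Omega^2\GL_n$-bundle over $A$. A holomorphic trivialisation of a bundle on $\PP^1$ is determined by its value at $\infty$, which is arbitrary. So $P\cap I_E(A)$ is a copy of $J^\circ$, and the action of the constant matrices gives a homeomorphism
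\begin{equation}\label{eq:product}
(T_E(A),I_E(A))\cong(P,J^\circ)\times\GL_n.
\end{equation}

\begin{corollary}\label{cor:jacobian}
Suppose that $\gamma(\pi)\geq C(r+1)$. Then $H_i(J^\circ,\ZZ)\cong H_i(P,\ZZ)$ for $i<r$. In degrees less than $r$ there is an isomorphism of graded algebras
\[
H^*(J^\circ,\QQ)\cong\Lambda^*H^1(Y,\QQ)/(\theta)\otimes\Lambda(\xi_3,\xi_5,\dots,\xi_{2n-3}),\qquad\deg\xi_i=i.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:product}, the pair $(P,J^\circ)$ is $r$-acyclic. It remains to compute $H^*(P,\QQ)$.

The space $P$ is the homotopy fibre of the map $A\to\Omega^2_0B\GL_n$ which classifies $\Ee$ with its trivialisation along $\{\infty\}\times A$, see \cite[\S2]{AB}. The target is simply connected. The classes $\ch_1,\dots,\ch_n$ define a rational equivalence from $B\GL_n$ to $\prod_{j=1}^nK(\QQ,2j)$. Looping twice, the slant products $y_j=\ch_{j+1}/[\PP^1]$ define a rational equivalence from $\Omega^2_0B\GL_n$ to $\prod_{j=1}^{n-1}K(\QQ,2j)$. As $A$ is a torus, $H^*(P,\QQ)$ is the cohomology of the differential graded algebra
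\[
\Lambda^*H^1(Y,\QQ)\otimes\Lambda(\xi_1,\xi_3,\dots,\xi_{2n-3}),\qquad d\xi_{2j-1}=y_j(\Ee),
\]
where $d$ vanishes on the first factor.

Let $\eta$ and $\omega$ be the classes of a point in $Y$ and in $\PP^1$. By \cite[Ch.~VIII, \S2]{ACGH},
\[
\ch(\Ll)=1+(g+n-1)\eta+\zeta-\eta\theta,\qquad\zeta\in H^1(Y)\otimes H^1(A).
\]
The direct image of $\zeta$ is zero because $H^1(\PP^1)=0$. The Grothendieck--Riemann--Roch theorem therefore gives $\ch(\Ee)=n-\omega\theta$. So $d\xi_1=-\theta$ and the other generators are closed. Multiplication by $\theta$ is injective on $\Lambda^iH^1(Y,\QQ)$ for $i<g$, and $r<g$. The formula follows.
\end{proof}

Next let $q\geq1$, and consider a polynomial
\[
F(t,y)=y^n+f_1(t)y^{n-1}+\dots+f_n(t),\qquad\deg f_i\leq iq.
\]
It defines a spectral curve $Y$ in the total space of $\Oo(q)$. Let $M_F$ be the variety of $n\times n$ matrices whose entries are polynomials in $t$ of degree at most $q$, and whose characteristic polynomial is $F$. No primitivity assumption is needed in this case.

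\begin{corollary}\label{cor:matrices}
Suppose that the spectral curve $Y$ is smooth and that $q>C(r+1)$. Then the conclusions of Corollary \ref{cor:jacobian} hold for $Y$, and
\[
H_i(M_F,\ZZ)\cong H_i(P\times\PGL_n,\ZZ)\qquad\text{for }i<r.
\]
\end{corollary}
\begin{proof}
We have $\pi_*\Oo_Y=\bigoplus_{i=0}^{n-1}\Oo(-iq)$, so $Y$ is connected. If $\pi':Y'\to\PP^1$ is an intermediate cover of degree greater than one, then $\pi'_*\Oo_{Y'}/\Oo$ is a non-zero subsheaf of $\bigoplus_{i=1}^{n-1}\Oo(-iq)$. Its summands have degree at most $-q$, so $h^1(\Oo_{Y'})\geq q-1$. Hence $\gamma(\pi)\geq q-1$, and Corollary \ref{cor:jacobian} applies.

A matrix in $M_F$ is the same thing as a $\pi_*\Oo_Y$-module structure on $\Oo^n$ \cite[\S1]{B}. By the proof of Lemma \ref{lm:affine}, $M_F=I_E(A)/\CC^\times$. By \eqref{eq:product}, this space is homeomorphic to $J^\circ\times\PGL_n$.
\end{proof}

\begin{remark}
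One cannot replace $\gamma(\pi)$ by $g$. A hyperelliptic curve has covers of degree four that factor through its double cover. The formulas of Corollary \ref{cor:jacobian} for $n=2$ and $n=4$ already differ in degree three.
\end{remark}

\begin{remark}
For primitive covers, the order of growth of the range is the best possible. Indeed, $J^\circ$ is affine and has no cohomology above degree $g$, while the primitive classes of degree $g$, multiplied by $\xi_1$, give non-zero elements of $H^{g+1}(P,\QQ)$. The constant $C$ is surely far from optimal, and we do not know the first degree in which $J^\circ$ and $P$ differ.
\end{remark}

\end{document}
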